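\documentclass[10pt]{amsart}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\pt}{\partial_t}
\newcommand{\px}{\partial_x}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title[Approximate stabilization of a network from one vertex]{Global approximate stabilization for entropy solutions of the Saint-Venant system on an arbitrary network from a single vertex}
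\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Saint-Venant system, $p$-system, networks with cycles, junction conditions, entropy solutions, large data, approximate controllability.}
\subjclass[2020]{35L65, 35R02, 93B05, 93C20.}

\begin{abstract}
We study the Saint-Venant system on a finite connected network, with Bernoulli's law at the junctions. The only control is the level of a reservoir attached to one vertex. We prove that, if the reservoir is kept empty for a time $T$ and then filled at a constant rate for a time $T$, every entropy solution of finite energy stays from then on within energy $O(T^{-2/9})$ of the lake at rest. The bound does not depend on the initial data, which may be large and contain shocks and dry zones. No condition is imposed on the topology or on the lengths, and the junctions may be lossless. We also construct such solutions. The proof rests on a family of entropy pairs that replaces Bernoulli's equation in the presence of shocks.
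\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Our goal is to bring the flow in a network of canals close to rest by acting at one point, whatever the shape of the network and however large and rough the initial state.

The network is a finite connected graph $G$, which may have cycles, loops and multiple edges. Each edge $e$ is a horizontal frictionless canal of width $A_e>0$, identified with an interval $[0,L_e]$. With gravity set to $1$, the depth $\rho$ and the discharge $q=\rho u$ in each canal solve the Saint-Venant system
\begin{equation}\label{eq:sv}
\pt\rho+\px q=0,\qquad \pt q+\px\Big(\frac{q^2}{\rho}+\frac{\rho^2}{2}\Big)=0,
\end{equation}
that is, the $p$-system in Eulerian coordinates with $p(\rho)=\rho^2/2$. The canals that meet at a vertex share a common head $\rho+u^2/2$, up to possible losses. One vertex $v_0$ opens on a reservoir, whose level $r(t)\ge0$ is the control. At all other vertices mass is conserved, so that the other exterior vertices are walls.

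Given a target depth $\bar\rho>0$ and a time $T>0$, we drain the network and then refill it:
\begin{equation}\label{eq:control}
r(t)=\begin{cases}
0,&0\le t\le T,\\
\bar\rho\,(t-T)/T,&T\le t\le 2T,\\
\bar\rho,&t\ge 2T.
\end{cases}
\end{equation}
Our main result is that, for $t\ge2T$, every entropy solution is within energy $CT^{-2/9}$ of the state $(\bar\rho,0)$. The constant does not depend on the solution, and the control does not even depend on the network.

The difficulty lies in the refilling. Let $\cE$ be the energy relative to the lake at rest at the current level $r$. Draining makes $\cE$ small, but water entering a dry network creates waves as large as the depth itself. These waves may be trapped far from $v_0$, and raising the level feeds them with energy. The energy balance alone gives $\cE\lesssim r^2$, which is the size of the energy of the lake and says nothing. We prove that $\cE$ grows at most like $r^{5/3}$. For this, the mean depth must be shown to keep up with the reservoir. For smooth flows, the head is transmitted through the network by the equation $\pt u+\px(\rho+u^2/2)=0$, which fails across shocks and has no meaning in dry zones. We replace it by true entropy balances. Their fluxes are almost equal to the head at the vertices, are small enough in supercritical regions, and have defects that are controlled by the dissipation of energy.

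The starting point of this work is the paper of Coclite, De Nitti, Garavello and Marcellini \cite{CDGM}. Building on \cite{CEGGP}, they stabilize exponentially the entropy solutions of the $p$-system on a star-shaped network, for data of small total variation and with a feedback at every exterior vertex. On an interval, the control of entropy solutions with small total variation was studied in \cite{BC,Glass,AM}. Global stabilization of large entropy solutions was recently obtained in \cite{BCH} for scalar conservation laws coupled through the boundary. To our knowledge, no control result has been published for large entropy solutions of \eqref{eq:sv} on a network, nor for entropy solutions on a network with a cycle.

The theory of classical solutions is more developed. It includes stabilization on star-shaped networks \cite{LS}, exact controllability on trees \cite{LR}, and global controllability between steady states of one canal \cite{GL}. For the linearized system, cycles and pairs of uncontrolled exterior vertices are in general obstructions to exact controllability and to uniform stabilization. For some lengths they prevent even approximate controllability; see \cite{DZ,ADJL,LRW}. None of these obstructions affects our result.

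We borrow several ideas. Leaving an equilibrium in order to come back to it, and doing so slowly, is in the spirit of Coron's return method and quasi-static deformations \cite{Coron}. We use the kinetic formulation of \cite{LPT}, and our entropies come from the generating function for the conservation laws of shallow water that goes back to Benney \cite{Benney}. Large entropy solutions on networks were constructed by Holle \cite{Holle} through kinetic coupling conditions. Our Riemann solver at the vertices is close to those of \cite{Reigstad,HHW}, and boundary values are understood in the measure-valued sense of \cite{JL}.

Section~\ref{sec:def} defines the junction conditions and the solutions. Section~\ref{sec:main} states the main theorem and discusses its limits. The proof is in Section~\ref{sec:proof}.

\section{Basic definitions}\label{sec:def}

\subsection{Quantities of interest}
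A \emph{state} is a pair $U=(\rho,q)$ with $\rho>0$, or the dry state $U=0$, for which we set $u=0$. It is \emph{subcritical} if $u^2\le\rho$ and \emph{supercritical} otherwise. The dynamic pressure, the head, the energy, and the energy relative to the level $r$ are
\[
P=\rho u^2+\frac{\rho^2}2,\qquad B=\rho+\frac{u^2}2,\qquad E=\frac{\rho u^2+\rho^2}2,\qquad E_r=\frac{\rho u^2+(\rho-r)^2}2 .
\]
Note that $E\le P\le2E$. We also set $N=\rho|u|^3+\rho^{5/2}$.

For every $U$ there is exactly one subcritical state $U^\sharp$ with the same $q$ and $P$. If $U$ is supercritical, $U^\sharp$ lies on the other side of a stationary hydraulic jump. The head $B^\sharp=B(U^\sharp)$ is a continuous function of $(q,P)$. It equals $B$ for subcritical states, and $B^\sharp<B$ for supercritical ones, because a jump loses head. Since $2P-B^2=u^2(\rho-u^2/4)$, evaluation at $U^\sharp$ gives
\begin{equation}\label{eq:sharp}
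(B^\sharp)^2\le 2P .
\end{equation}

The weak entropy pairs of \eqref{eq:sv} are, by \cite{LPT},
\[
\eta_\psi(U)=\int_\R\psi(\xi)\chi\dd\xi,\qquad F_\psi(U)=\int_\R\frac{\xi+u}{2}\,\psi(\xi)\chi\dd\xi,\qquad \chi=\frac1{2\pi}\sqrt{\big(4\rho-(\xi-u)^2\big)_+}\,.
\]
The function $\eta_\psi$ is convex in $U$ when $\psi$ is convex. The choices $\psi=1$, $\xi$ and $\xi^2/2$ give the pairs $(\rho,q)$, $(q,P)$ and $(E,qB)$. If $\psi$ is Lipschitz, then $|\eta_\psi|+|F_\psi|\le C_\psi(\rho+P)$.

\subsection{Junction conditions}
We write $\int_Gf=\sum_eA_e\int_0^{L_e}f\dd x$ and $|G|=\int_G1$. An \emph{end} $j$ of an edge $e$ has width $A_j=A_e$, abscissa $x_j\in\{0,L_e\}$, and sign $n_j$, equal to $1$ if $x_j=0$ and to $-1$ otherwise. The set of ends at a vertex $v$ is $\mathcal J_v$.

Fix a loss coefficient $\ell\ge0$.

\begin{definition}[Admissible pairs]\label{def:adm}
Let $U$ be a state at the end of a canal, with $u$ counted positively from the vertex into the canal, and let $H\ge0$ be the head at the vertex. The pair $(U,H)$ is \emph{admissible} if one of the following holds:
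\begin{enumerate}[(a)]
\item $u^2\le\rho$, \ $q(H-B)\ge0$, \ and $|H-B|\le\ell\sqrt\rho\,|u|$;
\item $u\le-\sqrt\rho$ \ and $H\le B^\sharp$.
\end{enumerate}
Its \emph{dissipation} is $d=q(H-B)\ge0$.
\end{definition}

For $\ell=0$, condition (a) is Bernoulli's law $B=H$; we call this the \emph{lossless} case. For $\ell>0$, it also allows the usual head losses. Condition (b) describes a critical or supercritical outflow from the canal, when the head at the vertex is too low to push a jump upstream.

Let $\mathcal A_v(t)$ be the set of all $(H,(U_j)_{j\in\mathcal J_v})$ such that each pair $((\rho_j,n_jq_j),H)$ is admissible and
\[
\sum_{j\in\mathcal J_v}A_jn_jq_j=0\quad\text{if }v\ne v_0,\qquad\qquad H=r(t)\quad\text{if }v=v_0 .
\]

\subsection{The initial-boundary value problem}
Large solutions are not known a priori to have traces. We therefore describe their boundary values by probability measures $\nu_{v,t}$ on $\mathcal A_v(t)$. For $j\in\mathcal J_v$, we denote by $\av{f}_j(t)$ the mean of $f(U_j,H)$ with respect to $\nu_{v,t}$; the dissipation at $j$ is $n_jq_j(H-B(U_j))$.

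\begin{definition}[Entropy solution]\label{def:sol}
Let $r\ge0$ be bounded and Lipschitz, and let $\int_GE(U_0)<\infty$. A measurable function $U$, with $\int_GE(U(t))$ locally bounded on $[0,\infty)$, is an \emph{entropy solution} if the following conditions hold.
\begin{enumerate}
\item There are measurable families of probability measures $\nu_{v,t}$, concentrated on $\mathcal A_v(t)$, such that $\av P_j,\av d_j\in L^1_{\rm loc}([0,\infty))$ for every end $j$.
\item For each edge $e$ there is a measure $m_e\ge0$ on $[0,\infty)\times[0,L_e]\times\R$, finite over bounded time intervals, such that
\begin{equation}\label{eq:weak}
\begin{aligned}
\int_0^\infty\!\!\int_0^{L_e}\big(\eta_\psi(U)\pt\phi+F_\psi(U)\px\phi\big)\dd x\dd t+\int_0^{L_e}\eta_\psi(U_0)\phi(0,x)\dd x&\\
{}+\sum_{j\text{ end of }e}n_j\int_0^\infty\av{F_\psi}_j\,\phi(t,x_j)\dd t&=\int\phi\,\psi''(\xi)\dd m_e
\end{aligned}
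\end{equation}
for all $\phi\in C^1_c([0,\infty)\times[0,L_e])$ and all Lipschitz $\psi\in C^2(\R)$ with $\psi''\to0$ at infinity.
\item The relative energy $\cE(t)=\int_GE_{r(t)}(U(t))$ satisfies $\cE(0^+)\le\int_GE_{r(0)}(U_0)$ and
\begin{equation}\label{eq:energy}
\frac{\mathrm d\cE}{\mathrm dt}+\cD\le r'\int_G(r-\rho)
\end{equation}
in the sense of distributions. Here $\cD$ is the measure in time given by
\[
\cD(J)=\sum_eA_e\,m_e(J\times[0,L_e]\times\R)+\sum_jA_j\int_J\av d_j\dd t .
\]
\end{enumerate}
\end{definition}

By \eqref{eq:energy}, $\cE$ has locally bounded variation and no upward jumps. We always use its right-continuous representative.

\begin{remark}\label{rem:bv}
Suppose that $U$ and the boundary values are bounded. Then condition (2) amounts to the entropy inequalities for all convex $\psi$. It implies \eqref{eq:energy}, with equality: take $\psi=\xi^2/2$ and $\psi=1$, and use $qB=qH-d$ at each end. In particular, every BV entropy solution whose traces satisfy the junction conditions is a solution in the above sense, with Dirac masses $\nu_{v,t}$.
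\end{remark}

\section{Main results: existence and approximate stabilization by draining and refilling}\label{sec:main}

\begin{theorem}\label{th:main}
Let $G$ be any finite connected network, $v_0$ any vertex, and $\ell\ge0$. There is a constant $C$, depending only on these data, with the following properties.
\begin{enumerate}[\upshape(i)]
\item \emph{Existence:} For every bounded Lipschitz $r\ge0$ and every $U_0$ of finite energy, there is an entropy solution. It can be chosen lossless.
\item \emph{Draining:} If $r=0$ on $[0,T]$, then every entropy solution satisfies $\cE(t)\le Ct^{-4}$ for $0<t\le T$.
\item \emph{Approximate stabilization:} Let $\bar\rho>0$ and $T\sqrt{\bar\rho}\ge1$, and let $r$ be given by \eqref{eq:control}. Then every entropy solution satisfies
\begin{equation}\label{eq:main}
\int_G\Big(\rho u^2+(\rho-\bar\rho)^2\Big)(t)\le C\,\bar\rho^{\,2}\big(T\sqrt{\bar\rho}\,\big)^{-2/9}\qquad\text{for a.e. }t\ge2T .
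\end{equation}
\end{enumerate}
\end{theorem}

Parts (ii) and (iii) hold for all solutions, so they do not require uniqueness, which we do not address. The next statement shows that, on a network with a cycle, (iii) depends on both the moving level and the use of weak solutions.

\begin{proposition}\label{prop:obs}
Assume that $G$ contains a cycle, and let $\ell=0$.
\begin{enumerate}[\upshape(i)]
\item For $r\equiv\bar\rho$, there are steady solutions with $u\not\equiv0$ that are arbitrarily close to $(\bar\rho,0)$ and exchange no water with the reservoir.
\item Let $U_0$ be one of them. There is $c>0$ such that, for any control, any Lipschitz solution starting from $U_0$, with $u^2<\rho$ and with traces satisfying the junction conditions, has $\int_GE_{\bar\rho}(U(t))\ge c$ as long as it exists.
\end{enumerate}
\end{proposition}

\begin{proof}
Orient the cycle and let $\Gamma>0$ be small. On its edges take the subcritical state with $q=\Gamma/A_e$ and $B=\bar\rho$, and elsewhere take $(\bar\rho,0)$. This proves (i).

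In (ii) we have $\pt u+\px B=0$, and $B$ is continuous at the vertices. Hence the integral of $u$ along the cycle is a positive constant. On the other hand, $u^2\le4E_{\bar\rho}/\bar\rho$ for every subcritical state, as one sees by distinguishing $\rho\ge\bar\rho/2$ and $\rho<\bar\rho/2$.
\end{proof}

\begin{remark}\label{rem:limits}
Theorem~\ref{th:main} gives an arbitrarily small error, by means of a control that is not small. It gives neither exact controllability nor convergence as $t\to\infty$, and we do not claim that the exponent $2/9$ is optimal. One can, however, repeat the procedure. At each time $k^3$, $k\in\mathbb N$, lower the level to $0$ in unit time, and then apply \eqref{eq:control} with $T=k$. The proof of \eqref{eq:main} uses nothing that happens before the draining. Hence, under this single control, all solutions converge to rest uniformly outside a set of times of density zero.

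Two assumptions differ from those of \cite{CDGM}. First, the pressure is quadratic; this is used in Lemma~\ref{lem:bernoulli}, and other pressure laws remain open. Second, we couple the canals through the head rather than through $P$. If $P$ is continuous at the vertices, then the integral of $q$ along a cycle is constant for all weak solutions, and no estimate like \eqref{eq:main} can hold on a network with a cycle.
\end{remark}

\section{Proof of Theorem \ref{th:main}}\label{sec:proof}

Section~\ref{ssec:ends} contains two estimates that are used throughout. Existence is proved in Sections~\ref{ssec:riemann} and~\ref{ssec:existence}. Sections~\ref{ssec:drain}--\ref{ssec:refill}, which are independent of that construction, prove (ii) and (iii). Except in Section~\ref{ssec:existence}, constants $C$ and $c$ depend only on $G$, $v_0$ and $\ell$.

\subsection{Estimates at the ends of a canal}\label{ssec:ends}

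\begin{lemma}\label{lem:ends}
Every admissible pair $(U,H)$ satisfies
\begin{equation}\label{eq:ends}
H^2\le CP,\qquad P^{5/4}\le CN\le C\big(H^{5/2}+d\big).
\end{equation}
Moreover, either $u^2\le2\rho$ and $|B-H|\le Cd^{2/5}$, or $N\le Cd$.
\end{lemma}

\begin{proof}
In case (a) we have $H\le(3/2+\ell)\rho$, and in case (b) we have \eqref{eq:sharp}. Thus $H^2\le CP$. The bound $P^{5/4}\le CN$ follows from $(\rho u^2)^{5/4}=(\rho|u|^3)^{5/6}(\rho^{5/2})^{1/6}$.

Suppose that $u^2\le2\rho$. Then $|B-H|\le C\sqrt\rho\,|u|$; in case (b), this is because $0\le B-H\le2\rho$ and $|u|\ge\sqrt\rho$. Hence $|B-H|^{3/2}\le C\rho|u|$, and so $|B-H|^{5/2}\le Cd$. It follows that $N\le CB^{5/2}\le C(H^{5/2}+d)$.

Suppose that $u^2>2\rho$, so that we are in case (b). The ratio $B^\sharp/B$ is a continuous function of $u^2/\rho$. It is less than $1$ on $[2,\infty)$, and it tends to $0$ at infinity by \eqref{eq:sharp}. Thus $H\le(1-c)B$, and $d\ge c|q|B\ge cN$.
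\end{proof}

\begin{lemma}\label{lem:trace}
Let $U$ be an entropy solution, $\psi$ as in Definition~\ref{def:sol}, $j$ an end of $e$, and $J$ a bounded open time interval. Then
\[
\Big|\int_J\av{F_\psi}_j\dd t-\frac1{L_e}\int_J\int_0^{L_e}F_\psi\dd x\dd t\Big|\le2\esssup_{J}\int_0^{L_e}|\eta_\psi|\dd x+C\|\psi''\|_\infty\cD(J).
\]
In particular,
\begin{equation}\label{eq:Ptrace}
\Big|\int_J\av{P}_j\dd t-\frac1{L_e}\int_J\int_0^{L_e}P\dd x\dd t\Big|\le C\esssup_J\Big(\int_GE\Big)^{3/4}.
\end{equation}
\end{lemma}

\begin{proof}
In \eqref{eq:weak}, take $\phi=\omega(t)(1-|x-x_j|/L_e)$, where $\omega$ increases to the indicator function of $J$ and has total variation $2$. For \eqref{eq:Ptrace}, take $\psi=\xi$ and use
\[
\int_G|q|\le\Big(\int_G\rho\Big)^{1/2}\Big(\int_G\rho u^2\Big)^{1/2}\le C\Big(\int_GE\Big)^{3/4}.\qedhere
\]
\end{proof}

\subsection{The Riemann problem at a vertex}\label{ssec:riemann}
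Bernoulli's law does not preserve the usual invariant regions. We first modify it at large depths, so that it does. Fix $W>0$ with $\bar a:=W^2/4>\sup r$. The convex set
\[
\Sigma_W=\{|u|+2\sqrt\rho\le W\}
\]
is invariant for Riemann problems.

Orient the canals away from the vertex. Given $U^\circ\in\Sigma_W$ and $a\in[0,\bar a]$, let $U(a)\in\Sigma_W$ be the value at $x/t=0^+$ of the Riemann solution with left state $(a,0)$ and right state $U^\circ$. We need three standard facts; compare \cite[Section 2]{HHW}.
\begin{enumerate}[(R1)]
\item The state $U(a)$ satisfies $u\le\sqrt\rho$, and its flux $(q,P)$ is continuous in $a$.
\item The state $U(0)$ satisfies $u\le-\sqrt\rho$; it may be dry.
\item The state $U(\bar a)$ satisfies $u+2\sqrt\rho=W$ and $0\le u\le\sqrt\rho$.
\end{enumerate}
The bound in (R1) holds because a $1$-wave issuing from a state at rest reaches $x/t=0$ at most at its sonic point. For $a=0$, the solution is a single $2$-rarefaction from the dry state. For $a=\bar a$, the depth cannot increase, so the $1$-wave is a rarefaction and the $2$-wave moves to the right.

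\begin{lemma}\label{lem:solver}
Given $v$, $t$ and states $U_j^\circ\in\Sigma_W$, $j\in\mathcal J_v$, there are $a_j,H\in[0,\bar a]$ such that $(H,(U_j(a_j))_j)$ belongs to the set $\mathcal A_v(t)$ with $\ell=2$. Each pair $(U_j(a_j),H)$ is lossless unless its depth is at least $W^2/9$.
\end{lemma}

\begin{proof}
Let $v\neq v_0$, and write $q_j$, $B_j^\sharp$ for the values at $U_j(a_j)$. Compose the map
\[
\big((a_j)_j,H\big)\longmapsto\Big((a_j+H-B^\sharp_j)_j,\ H-\sum_jA_jq_j\Big)
\]
with the projection of each coordinate onto $[0,\bar a]$. By (R1) and Brouwer's theorem, there is a fixed point. It satisfies
\[
\begin{aligned}
a_j<\bar a&\ \Rightarrow\ H\le B_j^\sharp,&\qquad a_j>0&\ \Rightarrow\ H\ge B_j^\sharp,\\
H<\bar a&\ \Rightarrow\ \textstyle\sum_jA_jq_j\ge0,&\qquad H>0&\ \Rightarrow\ \textstyle\sum_jA_jq_j\le0 .
\end{aligned}
\]
If $a_j=0$, then (b) holds by (R2). If $0<a_j<\bar a$, then $H=B_j^\sharp$, and the pair is lossless by (R1). If $a_j=\bar a$, then (R3) gives $q_j\ge0$, $\rho_j\ge W^2/9$, and
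\[
0\le H-B_j\le\frac{W^2}4-\rho_j=\frac{u_j}2\Big(\frac{u_j}2+2\sqrt{\rho_j}\Big)\le2\sqrt{\rho_j}\,u_j .
\]
So (a) holds with $\ell=2$.

It remains to check conservation of mass when $H\in\{0,\bar a\}$. If $H=0$, then for each $j$ either $a_j=0$ or $B_j^\sharp=0$. In both cases $q_j\le0$, so the sum vanishes. Now let $H=\bar a$. On $\Sigma_W$, with $\sigma=2\sqrt\rho$, we have
\[
32P+6\sigma^2u^2=\sigma^4+14\sigma^2u^2\le(\sigma+|u|)^4\le16\,\bar a^2 .
\]
By \eqref{eq:sharp}, the inequality $B_j^\sharp\ge\bar a$ therefore forces $q_j=0$. Together with (R3), this gives $q_j\ge0$ for every $j$, and the sum vanishes again.

For $v=v_0$, fix $H=r(t)$ and apply the same argument to the variables $a_j$ alone.
\end{proof}

\subsection{Existence of a solution}\label{ssec:existence}
We use the following compactness theorem. It is the case $\gamma=2$ of \cite[Sections 5--7]{CP}, and is due to \cite{LPS} for bounded sequences.

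\begin{theorem}\label{th:cc}
Let $(U^k)$ be a sequence of state-valued functions on a rectangle in the $(t,x)$ plane. Assume that $E(U^k)$ is bounded in $L^\infty_tL^1_x$, and that $(\rho^k)^3+\rho^k|u^k|^3$ is bounded in $L^1_{\rm loc}$. Assume also that $\pt\eta_\psi(U^k)+\px F_\psi(U^k)$ is precompact in $H^{-1}_{\rm loc}$ for each $\psi\in C^2_c(\R)$. Then a subsequence of $(\rho^k,q^k)$ converges almost everywhere.
\end{theorem}

\emph{Step 1: bounded solutions.} Replace $U_0$ by the dry state wherever it is not in $\Sigma_W$. Apply Godunov's scheme in each canal, with a fixed ratio $\Delta t/\Delta x$ satisfying $2W\Delta t\le\Delta x$. At each time step and each vertex, use the exterior states $(a_j,0)$ that Lemma~\ref{lem:solver} associates with the adjacent cells. The approximate solutions stay in $\Sigma_W$, and their traces satisfy the conclusions of that lemma.

The analysis follows \cite{DCL}. Let $\psi\in C^2$ be convex, and evaluate the left-hand side of \eqref{eq:weak} on an approximate solution, with its own initial values and traces. We obtain nonnegative measures carried by the shocks, tested against $\phi$, and the terms
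\[
\sum_n\int\big(\eta_\psi(U(t_n^-))-\eta_\psi(U(t_n^+))\big)\phi(t_n,x)\dd x
\]
produced by the averaging. If $\phi$ is replaced by its cell averages, these terms also define a nonnegative measure, by Jensen's inequality. Taking $\phi$ independent of $x$, we see that all these measures are bounded over bounded time intervals. Since $E$ is uniformly convex on $\Sigma_W$, the choice $\psi=\xi^2/2$ then bounds $\sum_n\int|U(t_n^-)-U(t_n^+)|^2\dd x$. As $\eta_\psi$ is Lipschitz on $\Sigma_W$, the error made in replacing $\phi$ is at most $C\Delta x^{\alpha-1/2}\|\phi\|_{C^\alpha}$, for $1/2<\alpha\le1$.

Every $\psi\in C^2_c$ is a difference of convex functions. The entropy productions are therefore precompact in $W^{-1,p}_{\rm loc}$ for some $p>1$. They are bounded in $W^{-1,\infty}$, hence precompact in $H^{-1}_{\rm loc}$. By Theorem~\ref{th:cc}, a subsequence converges almost everywhere to some $U^W$. Let $\nu^W_{v,t}$ be Young measures generated by the heads and traces at $v$.

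In the limit, the left-hand side of \eqref{eq:weak} is nonnegative for convex $\psi$ and $\phi\ge0$, and it vanishes for affine $\psi$. For $\psi=|\cdot-\xi|/2$ it thus defines a nonnegative measure in $(t,x)$, which is zero if $|\xi|\ge W$. Integrating these measures in $\xi$ gives $m_e$. By Remark~\ref{rem:bv}, $U^W$ is an entropy solution with $\ell=2$. Its boundary values are lossless, except where a depth is at least $W^2/9$.

\smallskip
\emph{Step 2: bounds independent of $W$.} Fix a bounded time interval $J=(0,T)$. By \eqref{eq:energy} and Gronwall's lemma, the energy and $\cD(J)$ are bounded. Next, following \cite{LPT}, take $\psi=\xi|\xi|$. This is allowed in Lemma~\ref{lem:trace} by approximation, since $U^W$ is bounded. We have $|\eta_\psi|\le2E$ and
\[
2F_\psi=\int|\xi|^3\chi\dd\xi+u\int\xi|\xi|\chi\dd\xi .
\]
The last term is nonnegative, so $cN\le F_\psi\le CN$. By Lemma~\ref{lem:trace}, a bound on $\int_J\av N_j\dd t$ at one end of a canal gives a bound inside the canal and at its other end. By \eqref{eq:ends}, it also gives a bound at all other ends at the same vertex. At $v_0$ such a bound holds because $H=r$. Since $G$ is connected,
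\begin{equation}\label{eq:Nbound}
\int_J\int_GN\dd t+\sum_j\int_J\av N_j\dd t\le C .
\end{equation}

Finally, let $\zeta\in C_c^\infty(0,L_e)$, and test the momentum equation with $\omega(t)\zeta(x)\Psi$, where $\omega$ is a cutoff and $\Psi=\int_0^x\zeta\rho\dd y$. We have $\px\Psi=\zeta\rho$ and $\pt\Psi=-\zeta q+\int_0^x\zeta'q\dd y$. All the resulting terms are bounded by the energy, except
\[
\iint\omega\zeta^2(\rho P-q^2)=\frac12\iint\omega\zeta^2\rho^3 .
\]
Hence $(\rho^W)^3$ is bounded in $L^1_{\rm loc}$.

\smallskip
\emph{Step 3: the limit $W\to\infty$.} For $\psi\in C_c^2$ we have $|\eta_\psi|+|F_\psi|\le C\rho$, because $\chi\le\sqrt\rho$ and $|\xi-u|\le2\sqrt\rho$ on the support of $\chi$. The entropy productions are thus bounded in $W^{-1,3}_{\rm loc}$. They are also bounded as measures, so they are precompact in $H^{-1}_{\rm loc}$ by Murat's lemma. By Theorem~\ref{th:cc}, $U^W\to U$ almost everywhere along a sequence $W\to\infty$.

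Each set $\{N\le K\}$ is compact in the variables $(\rho,q)$. The functions $E$, $P$, $\eta_\psi$ and $F_\psi$, for Lipschitz $\psi$, are continuous on it, including at the dry state. They are also bounded by $C(1+N^{4/5})$. By \eqref{eq:Nbound}, their values at $U^W$ converge in $L^1(J\times G)$.

By \eqref{eq:Nbound} and \eqref{eq:ends}, the measures $\mathrm dt\otimes\nu^W_{v,t}$ are tight. Along a subsequence they converge to some $\mathrm dt\otimes\nu_{v,t}$, and the means $\av{F_\psi}_j$ converge weakly for the same reasons as above. The boundary values that are not lossless have $N\ge cW^5$ at some end, so their mass tends to zero. The lossless conditions are closed on each set $\{N\le K\}$. Hence $\nu_{v,t}$ is concentrated on the set $\mathcal A_v(t)$ with $\ell=0$.

The measures $m^W_e$ converge weakly along a further subsequence, and $\psi''$ vanishes at infinity. We can therefore pass to the limit in \eqref{eq:weak}. The total masses of $m_e^W$ and the nonnegative function $d$ are lower semicontinuous, so condition (3) of Definition~\ref{def:sol} also passes to the limit. A diagonal argument in $T$ completes the proof of Theorem~\ref{th:main}(i).

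\subsection{Decay of the energy during the draining}\label{ssec:drain}
From now on, $U$ is an arbitrary entropy solution. While $r=0$, the function $\cE$ is the total energy, and it does not increase.

Suppose that $\cE(t_1)\le a$ and that $J=(t_1,t_1+s)\subset(0,T)$. Then $\cD(J)\le a$, and H\"older's inequality gives $\int_J\av{d^{4/5}}_j\dd t\le Cs^{1/5}a^{4/5}$. Set
\[
\Pi_j=\int_J\av P_j\dd t,\qquad X=a^{3/4}+s^{1/5}a^{4/5}.
\]
By \eqref{eq:ends}, $P\le C(H^2+d^{4/5})$ and $H^2\le CP$ at every end. Thus $\Pi_j\le CX$ for $j\in\mathcal J_{v_0}$, where $H=0$, and $\Pi_j\le C(\Pi_i+X)$ for two ends $i,j$ at the same vertex. By \eqref{eq:Ptrace}, the last inequality also holds for the two ends of a canal.

Since $G$ is connected, $\Pi_j\le CX$ for all $j$. Using \eqref{eq:Ptrace} once more, we obtain
\[
s\,\cE(t_1+s)\le\int_J\int_GP\dd t\le C\big(a^{3/4}+s^{1/5}a^{4/5}\big).
\]
For $s=Ka^{-1/4}$, this reads $\cE(t_1+s)\le C(K^{-1}+K^{-4/5})a$. We fix $K$ so that the right-hand side is at most $a/2$.

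Now let $b>0$, choose $n$ with $2^nb\ge\cE(0)$, and apply this estimate successively with $a=2^nb,\dots,2b$. The total time needed is at most $K'b^{-1/4}$, where $K'=K\sum_{k\ge1}2^{-k/4}$ does not depend on $n$. Taking $b=(K'/t)^4$ proves Theorem~\ref{th:main}(ii).

\subsection{A substitute for Bernoulli's equation}\label{ssec:bernoulli}
For $\delta>0$, set
\[
\psi_\delta(\xi)=\frac{2\xi}{\xi^2+\delta^2}=2\operatorname{Re}\frac1{\xi-i\delta},\qquad \eta_\delta=\eta_{\psi_\delta},\qquad Q_\delta=F_{\psi_\delta}.
\]
This function is allowed in \eqref{eq:weak}, and $|\psi_\delta''|\le4\delta^{-3}$. The flux $Q_\delta$ is even in $u$, so it does not depend on the orientation of the canal.

\begin{lemma}\label{lem:bernoulli}
For every state and all $\delta,r>0$, we have $|\eta_\delta|\le2\sqrt\rho$ and
\begin{equation}\label{eq:key}
Q_\delta\le\rho+\frac5{3r}\,E_r .
\end{equation}
For every admissible pair $(U,H)$,
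\begin{equation}\label{eq:QH}
|Q_\delta-H|\le C\big(\delta P^{1/4}+d^{2/5}\big).
\end{equation}
\end{lemma}

\begin{proof}
We may assume that $\rho>0$. Let $g=\int\chi\,(\xi-i\delta)^{-1}\dd\xi$. Then
\[
\eta_\delta=2\operatorname{Re}g,\qquad Q_\delta=\rho+\operatorname{Re}\big((u+i\delta)g\big).
\]
The formula for the Stieltjes transform of a semicircle gives $g+\rho/g=u-i\delta$. Since $\operatorname{Im}g>0$, taking imaginary parts shows that $|g|^2<\rho$. This proves the bound on $\eta_\delta$.

Write $g=\sqrt\rho\,\kappa e^{i\vartheta}$, with $0<\kappa<1$ and $0<\vartheta<\pi$. Then
\[
u=\sqrt\rho\,(\kappa^{-1}+\kappa)\cos\vartheta,\qquad \delta=\sqrt\rho\,(\kappa^{-1}-\kappa)\sin\vartheta ,
\]
and consequently
\begin{equation}\label{eq:Qformula}
Q_\delta=\rho+k-\rho(1-\kappa^2)\sin^2\vartheta,\qquad\text{where}\quad k=\rho(1+\kappa^2)\cos^2\vartheta=\frac{\kappa^2}{1+\kappa^2}\,u^2 .
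\end{equation}
In particular, $0\le Q_\delta\le\rho+k$ and $k\le\min\{2\rho,u^2/2\}$. The latter bound gives both $\rho u^2\ge k^2$ and $\rho u^2\ge2\rho k$. Combining them with weights $2/5$ and $3/5$, we get
\[
2E_r\ge\frac25k^2+\frac65\rho k+(r-\rho)^2=\frac65rk+\Big(r-\rho-\frac35k\Big)^2+\frac{k^2}{25}\ge\frac65rk .
\]
This proves \eqref{eq:key}.

If $u^2\le2\rho$, then $\sin^2\vartheta\ge1/2$, and so $1-\kappa^2\le\kappa^{-1}-\kappa\le\delta\sqrt{2/\rho}$. By \eqref{eq:Qformula},
\[
0\le B-Q_\delta=(1-\kappa^2)\Big(\frac{u^2}{2(1+\kappa^2)}+\rho\sin^2\vartheta\Big)\le3\delta\sqrt\rho .
\]
This gives \eqref{eq:QH} in the first alternative of Lemma~\ref{lem:ends}. In the second alternative,
\[
|Q_\delta-H|\le3\rho+H\le CP^{1/2}\le CN^{2/5}\le Cd^{2/5}.\qedhere
\]
\end{proof}

We now transmit the level of the reservoir to the whole network. Let $Z$ minimize $\int_G(\frac12|\px Z|^2-Z)$ among the continuous, piecewise $H^1$ functions on $G$ that vanish at $v_0$. The minimizer exists because $G$ is connected. Set $V=\px Z$, and let $V_j$ be its value at the end $j$. Then $\px V=-1$ in each canal, and
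\begin{equation}\label{eq:V}
\sum_{j\in\mathcal J_v}A_jn_jV_j=0\quad\text{for }v\ne v_0,\qquad\qquad\sum_{j\in\mathcal J_{v_0}}A_jn_jV_j=|G| .
\end{equation}
The first identity is the Euler--Lagrange condition at $v$. The second follows by integrating $\px V$ over $G$.

\begin{lemma}\label{lem:mass}
Let $I(t)=\int_GV\eta_\delta(U(t))$. Then $I$ has locally bounded variation, and $|I|\le C(\int_GE)^{1/4}$. On any time interval where $r>0$, we have, as measures,
\begin{equation}\label{eq:mass}
\int_G(r-\rho)\le\frac5{3r}\,\cE+\frac{\mathrm dI}{\mathrm dt}+C_1\delta^{-3}\cD+C\sum_j\Big(\delta\av P_j^{1/4}+\av d_j^{2/5}\Big),
\end{equation}
where $C_1>0$ depends only on $G$ and $v_0$.
\end{lemma}

\begin{proof}
The bound on $I$ follows from $|\eta_\delta|\le2\sqrt\rho$. Take $\psi=\psi_\delta$ and $\phi=A_e\omega(t)V(x)$ in \eqref{eq:weak}, and sum over the edges. We find that
\[
\frac{\mathrm dI}{\mathrm dt}=-\int_GQ_\delta+\sum_jA_jn_jV_j\av{Q_\delta}_j+\mu,\qquad |\mu|\le C_1\delta^{-3}\cD .
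\]
The head $H$ is the same for all ends at a vertex, and it equals $r$ at $v_0$. Hence \eqref{eq:V} gives $\sum_jA_jn_jV_j\av H_j=r|G|$, and
\[
\int_G(r-Q_\delta)=\frac{\mathrm dI}{\mathrm dt}-\mu-\sum_jA_jn_jV_j\av{Q_\delta-H}_j .
\]
We bound the last sum by \eqref{eq:QH} and Jensen's inequality. Finally, $r-\rho\le r-Q_\delta+\frac5{3r}E_r$ by \eqref{eq:key}.
\end{proof}

\subsection{Growth of the energy during the refilling}\label{ssec:refill}
Let $r$ be given by \eqref{eq:control}, and set
\[
\eps=\bar\rho/T,\qquad r_0=\eps^{2/3}.
\]
Thus $r'=\eps$ on $(T,2T)$. The assumption $T\sqrt{\bar\rho}\ge1$ gives $r_0\le\bar\rho$ and $T^{-4}\le r_0^2$.

We begin with a crude bound. By \eqref{eq:energy}, $\mathrm d\cE/\mathrm dt\le|G|\,rr'$. Together with part (ii), this gives
\begin{equation}\label{eq:crude}
\cE(t)\le CT^{-4}+\frac{|G|}2r^2\le Cr^2\quad\text{and}\quad\int_GE\le Cr^2\qquad\text{whenever }r(t)\ge r_0 .
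\end{equation}

Next, insert \eqref{eq:mass} into \eqref{eq:energy}, with $\delta=(2C_1\eps)^{1/3}$. The term $\eps C_1\delta^{-3}\cD$ equals $\cD/2$. By Young's inequality,
\[
C\eps\av d_j^{2/5}\le\tfrac12A_j\av d_j+C\eps^{5/3}.
\]
All the dissipative terms are therefore absorbed by the measure $\cD$ on the left of \eqref{eq:energy}. Multiplying by $r^{-5/3}$, we obtain on $(T,2T)$
\begin{equation}\label{eq:ode}
\frac{\mathrm d}{\mathrm dt}\big(r^{-5/3}\cE\big)\le r^{-5/3}\Big(\eps\frac{\mathrm dI}{\mathrm dt}+C\eps^{4/3}\sum_j\av P_j^{1/4}+C\eps^{5/3}\Big).
\end{equation}

Let $r_0\le R<\bar\rho$, and let $J$ be the time interval during which $r$ rises from $R$ to $\min\{2R,\bar\rho\}$. Then $|J|\le R/\eps$. By \eqref{eq:crude}, $|I|\le CR^{1/2}$ on $J$. By \eqref{eq:Ptrace}, \eqref{eq:crude} and $\eps\le R^{3/2}$,
\[
\int_J\av P_j\dd t\le C\big(R^3/\eps+R^{3/2}\big)\le CR^3/\eps .
\]
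H\"older's inequality then gives $\int_J\av P_j^{1/4}\dd t\le CR^{3/2}/\eps$.

We integrate \eqref{eq:ode} over $J$, integrating by parts in the term that contains $I$. The increase of $r^{-5/3}\cE$ over $J$ is at most
\[
C\big(\eps R^{-7/6}+\eps^{1/3}R^{-1/6}+\eps^{2/3}R^{-2/3}\big)\le C\eps^{1/3}R^{-1/6},
\]
where we used $R\ge\eps^{2/3}$ again. Summing over $R=2^kr_0$, $k\ge0$, and using \eqref{eq:crude} at the level $r_0$, we find
\[
\bar\rho^{\,-5/3}\cE(2T)\le Cr_0^{1/3}+C\eps^{1/3}r_0^{-1/6}\le C\eps^{2/9}.
\]
Thus $\cE(2T)\le C\bar\rho^{\,2}(T\sqrt{\bar\rho}\,)^{-2/9}$. For $t\ge2T$ the level is constant, so $\cE$ does not increase, by \eqref{eq:energy}. This proves \eqref{eq:main} and completes the proof of Theorem~\ref{th:main}.\qed

\end{document}
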